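\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\mc}{\mathcal}
\newcommand{\mN}{\mathsf N}
\newcommand{\mS}{\mathsf S}
\newcommand{\mX}{\mathsf X}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title{Tilings of the sphere by congruent pentagons: A short proof for edge combination $a^4b$ with general angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the classification of non-symmetric edge-to-edge tilings of the sphere by congruent pentagons with edge combination $a^4b$ and an angle that is irrational in degrees. The tilings are two families of pentagonal subdivisions, the $3$-layer earth map tilings, and their modifications. All prototiles are obtained from one construction in a right triangle, and all modifications with an odd number of time zones from one rule on binary words of length five. The rule also counts these modifications, and corrects two entries in the known table.
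\end{abstract}

\section{Introduction}

Edge-to-edge tilings of the sphere by congruent pentagons fall into five classes according to their edge lengths. The classes $a^2b^2c$, $a^3bc$, $a^3b^2$, $a^5$ were settled in \cite{wy1,wy2,awy}. The class $a^4b$ has been classified twice. Cheung, Luk and Yan \cite{cly} treat all angles in $174$ pages. Liao, Shu and Wang \cite{lsw} treat \emph{general angles}, meaning that some angle is not a rational multiple of $\pi$, in $45$ pages, and leave rational angles to a sequel. Both proofs work through long lists of combinations of low degree vertices.

We reprove the main theorem of \cite{lsw}, using no computer calculation and no result of these papers. There are four simplifications.
\begin{enumerate}
\item Irrationality is used for one purpose only: to show that the two angles at the $b$-edge occur equally often at every vertex.
\item A count of edge ends then replaces the study of special tiles and the tables of vertex combinations.
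\item One sweeping lemma replaces the tile-by-tile constructions of the earth map modifications.
\item One construction gives all prototiles, with their parameter ranges.
\end{enumerate}

An \emph{$a^4b$-tiling} is an edge-to-edge tiling of the sphere by $f$ congruent copies of the simple pentagon in Figure~\ref{fig:tile}, where $a\ne b$ and every vertex has degree at least $3$. Straight and reflex angles are allowed. The tiling is \emph{symmetric} if $\be=\ga$ and $\de=\ep$. A vertex is named by the corners that meet there, and the list of all vertices is the \emph{AVC} (anglewise vertex combination). As in \cite{lsw}, $T(\cdots)$ denotes the unique tiling with the listed vertices. Tilings are counted up to isometry, reflections included.

\begin{figure}[htp]
\centering
\begin{tikzpicture}
\draw (-54:1)--(18:1)--(90:1)--(162:1)--(234:1);
\draw[line width=1.5] (234:1)--(-54:1);
\foreach \t/\c/\p in {90/\al/A,162/\be/B,234/\de/D,-54/\ep/E,18/\ga/C}
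{\node at (\t:0.72) {\small $\c$}; \node at (\t:1.25) {\small $\p$};}
\fill (0,-0.81) circle (0.06); \node at (0,-1.1) {\small $M$};
\begin{scope}[xshift=4.5cm]
\draw (0:1)--(45:1)--(90:1)--(135:1)--(180:1)--(225:1)--(270:1)--(315:1)--cycle;
\draw[line width=1.5] (135:1)--(315:1);
\foreach \t/\c in {90/\ga,135/\si,180/\be,225/\al,270/\ga,315/\si,0/\be,45/\al}
\node at (\t:1.22) {\small $\c$};
\end{scope}
\end{tikzpicture}
\caption{The pentagon, with thin edges $a$ and thick edge $b$, and an octagon made of two tiles, with $\si=\de+\ep$.}
\label{fig:tile}
\end{figure}

\begin{theorem}\label{main}
Label the pentagon so that $\be\ge\ga$. Every non-symmetric $a^4b$-tiling with general angles has $\al+\de+\ep=2\pi$ and is one of the following.
\begin{enumerate}
\item The pentagonal subdivision $T(24\al\de\ep,8\be^3,6\ga^4)$ of the octahedron, or $T(60\al\de\ep,20\be^3,12\ga^5)$ of the icosahedron.
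\item The earth map tiling $T(4m\,\al\de\ep,2m\,\be^2\ga,2\ga^m)$ with $f=4m$ and $m\ge4$; its standard flip modification $T((8k+4)\al\de\ep,4k\,\be^2\ga,4\be\ga^{k+1})$ for $m=2k+1$; or one of the following further modifications.
\begin{itemize}
\item For $f=16$ and $\al=\ga$, the tiling $T(8\al\de\ep,8\al\be^2,8\ga\de\ep,2\ga^4)$. Its pentagon has $\al=\ga=\frac\pi2$, $\be=\frac{3\pi}4$, $\cos\de=2^{-1/4}$, $\cos a=\sqrt{\sqrt2-1}$ and $\cos b=\sqrt2\cos a$.
\item For $f=8k+4$, $k\ge2$ and $\al=\be=\pi-\frac{4\pi}f$, the $(k+1)^2+3$ tilings of Table~\ref{tab:avc}.
\end{itemize}
\end{enumerate}
Conversely, all these tilings exist. For each pair $(\be,\ga)$ that occurs, the prototiles are the non-equilateral members of the $1$-parameter family in Proposition~\ref{family}. Each of the two conditions $\al=\ga$, $\al=\be$ above selects a unique pentagon, which has $a\ne b$ and general angles.
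\end{theorem}

\begin{table}[htp]
\centering
\caption{Vertices of the further modifications for $\al=\be$, $f=8k+4$.}\label{tab:avc}
\medskip
\small
\begin{tabular}{c|ccccccc|c}
AVC&$\al\de\ep$&$\be\de\ep$&$\be^2\ga$&$\al\be\ga$&$\al^2\ga$&$\al\ga^{k+1}$&$\ga^k\de\ep$&tilings\\ \hline
1&$8k-2$&4&$4k-2$&4&0&2&2&$3$\\
2&$8k-6$&6&$4k-4$&6&2&0&4&$1$\\
3&$8k-6$&8&$4k-4$&4&2&2&2&$1$\\
4&$8k-6$&7&$4k-4$&5&2&1&3&$1$\\
5&$8k-7$&8&$4k-5$&6&2&1&3&$2k-2$\\
6&$8k-10$&10&$4k-6$&6&4&0&4&$2$\\
7&$8k-11$&11&$4k-7$&7&4&0&4&$2k-3$\\
8&$8k-12$&12&$4k-8$&8&4&0&4&$(k-1)^2$
\end{tabular}
\end{table}

This is \cite[Theorem 2]{lsw}, with $\be,\ga$ exchanged in the first item and with \textbf{one correction}. For AVC 7 and 8, Table 3 of \cite{lsw} gives the numbers $3k-5$ and $2(k-1)(k-2)+\lfloor\frac k2\rfloor\lceil\frac k2\rceil$. They agree with ours for $k=2$ and are too large for $k\ge3$. For example, when $k=4$ a tiling with AVC 8 is glued from two of five possible halves. This allows at most $15$ tilings before any symmetry is considered, whereas the formula gives $16$. Proposition~\ref{count} proves our numbers.

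Several ingredients come from earlier work. Adjacent angle deduction and Lemma~\ref{counting}(2) are due to Wang and Yan \cite{wy1}, and Lemma~\ref{sym} is the equality case of a lemma in \cite{wy2}. The space of all solutions of the vertex equations was used by Rao \cite{rao}, and underlies the irrational angle lemma of \cite{lsw}. The exclusion in Lemma~\ref{nopent}, the cutting of a tiling into halves along twelve edges, and the flippable patch called a UFO all go back to \cite{cly,lsw}. Barish, Luk and Yan \cite{bly} determined the tilings in which every $\al,\de,\ep$ lies at a vertex $\al\de\ep$, and excluded $f=36$ for them. The moduli of pentagonal subdivisions were found in \cite{lwy}. Our words of moves imitate the encoding of rhombus tilings by reduced words \cite{el}.

\subsubsection*{Outline of the paper}
Section~\ref{basic} collects the tools. Section~\ref{unbal} shows that all vertices are balanced, and Section~\ref{unique} that $\al\de\ep$ is a vertex. Section~\ref{geom} describes the prototiles. Section~\ref{ade} produces the pentagonal subdivisions and the special tiling with $16$ tiles. Section~\ref{earth} finds and counts all the remaining tilings.

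\section{Basic Facts}\label{basic}

Angles are in units of $\pi$, except in Lemmas \ref{reflex}, \ref{nopent} and Section~\ref{geom}, where they are in radians. Put $h=4/f$. By Euler's formula there are $v=\frac32f+2$ vertices. Hence $f$ is even, $f\ge12$, $h\le\frac13$, and
\[
\al+\be+\ga+\de+\ep=3+h .
\]
Greek letters denote both the labels of corners and their values; different labels may have equal values. We write $x,y,z$ for $\al,\be,\ga$ in some order. The \emph{exchange} is the relabeling $\be\leftrightarrow\ga$, $\de\leftrightarrow\ep$. Two labels \emph{meet} if they occur at a common vertex.

The corners $\de,\ep$ come in pairs at each vertex, one pair for each $b$-edge. So a degree $3$ vertex containing them is $x\de^2$, $x\de\ep$ or $x\ep^2$, and is called an \emph{$a^2b$-vertex}. A vertex that contains all corners of another vertex has no further corners. Also $a<\pi$, because the pentagon is simple.

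A topological sphere glued from copies of the tile, with a full angle at every vertex, is isometric to the unit sphere. This gives existence once the combinatorial pattern is known. Conversely, if tiles found one after another in a tiling close up to a surface, then this surface covers the sphere and is the whole tiling. So we need not check that the tiles we find are distinct.

\begin{lemma}[Counting Lemma]\label{counting}
\leavevmode
\begin{enumerate}
\item For any set $J$ of $r\ge1$ labels, some degree $3$ vertex has fewer than $r$ corners in $J$.
\item For any label $\theta$, there is a degree $3$ vertex containing $\theta$, or a vertex $\theta^3\rho$, $\theta^4$ or $\theta^5$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the five labels are given weights of sum $3$, then some vertex has weight less than $2$, since $3f<2v$. For (1), use $\frac12+\frac1{2r}$ on $J$ and $\frac12$ elsewhere. For (2), use $\frac13$ on $\theta$ and $\frac23$ elsewhere.
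\end{proof}

A \emph{flag} $p^q$ is a corner $p$ together with its edge that leads to the corner $q$ of the same tile; we say that it \emph{points to} $q$. At each end of an edge two flags \emph{face} each other. \emph{Adjacent angle deduction} (AAD) is the observation that if one end is $p^q|r^s$, then the other is $q^p|s^r$. For example, a vertex $x\de^2$ forces a vertex containing $\ep^2$, and
\begin{equation}\label{aad}
\al\de^2\ \Rightarrow\ \be\text{ meets }\be\text{ and }\ga;\qquad
\be\de^2\text{ or }\ga\de^2\ \Rightarrow\ \be\text{ meets }\al .
\end{equation}

\begin{lemma}\label{sym}
$\be=\ga$ if and only if $\de=\ep$. This also holds when $a=b$.
\end{lemma}

\begin{proof}
If $\be=\ga$, the reflection in the bisector of $\al$ swaps $D$ and $E$, and so preserves the $b$-edge. If $\de=\ep$, the reflection in the perpendicular bisector of the $b$-edge swaps $B$ and $C$, and so fixes $A$.
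\end{proof}

From now on the tiling is non-symmetric, so $\be\ne\ga$ and $\de\ne\ep$.

\begin{lemma}\label{reflex}
Suppose all angles of a simple spherical pentagon, except possibly the one at $V$, are less than $\pi$. Then $V$ lies strictly on the inner side of the great circle through the opposite edge.
\end{lemma}

\begin{proof}
The bisector at $V$ cuts the pentagon into two convex polygons with vertex $V$. One of them has a side along the opposite edge.
\end{proof}

\begin{lemma}\label{nopent}
The tile cannot satisfy $\al+\be+\ga=x+2\de=y+2\ep=2\pi$ with $(x,y)=(\ga,\be)$, $(\be,\ga)$ or $(\al,\ga)$.
\end{lemma}

\begin{proof}
We have $\de+\ep=\pi+\omega$, where $\omega=4\pi/f$. So $s=\sin\de$ and $t=\sin\ep$ are positive and distinct. Put $\kappa=1-\cos a$. The inner products of $B,C,A$ with the inner unit normal of $DE$ are $s\sin a$, $t\sin a$, $\eta\sin a$. Computing the last one from both sides gives
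\begin{equation}\label{eta}
\eta=s\cos a\,(1-\cos\be)-\sin\be\cos\de=t\cos a\,(1-\cos\ga)-\sin\ga\cos\ep .
\end{equation}

\emph{Case $(\ga,\be)$.} The two expressions are $2tw$ and $2sw$, with $w=st\cos a+\cos\de\cos\ep$. Hence $\eta=0$, and the isosceles triangles $ABD$, $ACE$ have their bases on the great circle $DE$. Measured against this circle, $DB$ and $EC$ leave in the directions $\de$ and $\pi-\ep$. So $AB$ and $AC$ leave in the directions $\pi-\de$ and $\ep$, and $\al=\omega$. But the hypothesis gives $\al=2\omega$.

In the other two cases $\ga+2\ep=2\pi$, so $\eta=2t(1-\kappa t^2)$. Let $T$ be the tile, $R$ the reflection in $DE$, and $U$ the half-turn about the midpoint of $CE$. The copies $T$, $R(T)$, $U(T)$ close up around $E$. Hence $UR(T)$ is the copy attached to $T$ along $AC$ with $\ga$ at $A$. We shall also use that a point with the same image under two different half-turns is orthogonal to both centers.

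\emph{Case $(\be,\ga)$.} Let $U'$ be the half-turn about the midpoint of $BD$. Then $U'R(T)$ is attached along $AB$ with $\be$ at $A$, so $U'\ne U$. The copies $T$, $UR(T)$, $U'R(T)$ close up around $A$, which gives $UR(A)=U'R(A)$. Thus $R(A)$ is orthogonal to $B+D$ and $C+E$. Written out, this says
\[
2\kappa s(s+\eta)=1=2\kappa t(t+\eta).
\]
The quadratic has only one positive root, contradicting $s\ne t$.

\emph{Case $(\al,\ga)$.} Let $U'$ be the half-turn about the midpoint of $AB$, and let $T'$ be the copy attached along $BD$ with $\ga$ at $B$ and $\al$ at $D$. Since $\al+2\de=2\pi$, its $\be$-corner is at $R(B)$. The copies $T$, $T'$, $U'(T)$ close up around $B$, so $U'(T')=UR(T)$. Thus $U'\ne U$ and $U'R(B)=UR(B)$, and $R(B)$ is orthogonal to $A+B$ and $C+E$. The cosine law gives
\[
B\cdot C=1-2s^2\sin^2a,\qquad B\cdot E=\cos a+4st(\kappa st-\cos\omega)\sin^2a .
\]
So the two orthogonality relations become
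\begin{equation}\label{two}
2\kappa s(s+\eta)=1=2\kappa s(s+t+2t\cos\omega-2\kappa st^2).
\end{equation}
Comparing them, $2\cos\omega-1=2\kappa t(s-t)$. As $\omega\le\frac\pi3$ and $s\ne t$, we get $s>t$ and $f\ge14$. Then $\de<\ep$, so $\ga<\pi$. Also $\be=2\omega<\pi$, so $\eta>0$ by Lemma~\ref{reflex}. Now \eqref{two} gives $2\kappa t^2<2\kappa s^2<1$, hence $\eta>t$, hence $2\kappa s(s+t)<1$. Therefore
\[
2\cos\omega-1<\frac{t(s-t)}{s(s+t)}<\frac15<2\cos\frac{2\pi}7-1 ,
\]
contradicting $f\ge14$.
\end{proof}

\section{Tilings with an unbalanced vertex}\label{unbal}

Call a vertex \emph{balanced} if it has as many $\de$ as $\ep$. In this section the angles are general, and we show that every vertex is balanced.

Let $\mc A\subset\mathbb R^5$ consist of all assignments of real values to the labels for which every vertex has sum $2$. This affine space is defined over $\mathbb Q$ and contains an irrational point, so $\dim\mc A\ge1$. All its points have coordinate sum $2v/f=3+h$. Whenever three vertex equations and this sum define a line, \emph{$\mc A$ is that whole line}. We may then test a possible vertex at any point of the line.

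\begin{lemma}\label{const}
If $x\de\ep$ is a vertex and $y$ is constant on $\mc A$, then all vertices are balanced.
\end{lemma}

\begin{proof}
Since $y+z=1+h$, also $z$ is constant. If $x$ is constant too, then $\de$ and $\ep$ vary at opposite rates and the claim follows. So let $x$ vary, and suppose some vertex is unbalanced. Then a vertex $V$ has $p\ge2$ more $\de$ than $\ep$, and a vertex $V'$ has $p'\ge2$ more $\ep$ than $\de$. The formal sum $p'V+pV'$ contains the same number $n\ge pp'$ of $\de$ and of $\ep$. Its value is constant on $\mc A$, so it contains $n$ corners $x$ as well. Hence $2(p+p')\ge2n\ge2pp'$. Equality must hold, with $p=p'=2$, $V=x^i\de^2$ and $V'=x^{2-i}\ep^2$. Both have degree at least $3$, so $i=1$ and $\de=\ep$, a contradiction.
\end{proof}

We use repeatedly that a label $x$ cannot occur only in $x\de^2$, or only in $x\ep^2$, since this would require $2f$ corners $\de$ or $\ep$.

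\begin{proposition}\label{both}
There are no two $a^2b$-vertices of the forms $x\de^2$ and $y\ep^2$.
\end{proposition}

\begin{proof}
The labels $x,y$ differ because $\de\ne\ep$. On $\mc A$ we have $z=1+h-\frac12(x+y)$. By \eqref{aad} and its exchange, two of the pairs $\al\be,\be\ga,\al\ga$ meet. So
\begin{equation}\label{meets}
\text{each of $x,y,z$ meets one of the other two.}
\end{equation}
Apply Lemma~\ref{counting}(2) to $z$. Up to swapping $(x,\de)$ with $(y,\ep)$, one of the following is a vertex. Points of $\mc A$ are written as $(x,y,z,\de,\ep)$.

\emph{Case $z\de^2$ or $x^2z$.} Then $\mc A$ contains respectively
\[
(\tfrac{2h}3,\,2,\,\tfrac{2h}3,\,1-\tfrac h3,\,0)\quad\text{or}\quad(1,\,1+2h,\,0,\,\tfrac12,\,\tfrac12-h).
\]
At either point, a vertex containing $y$ can only be completed by including $\ep^2$. So $y$ occurs only in $y\ep^2$, which is impossible.

\emph{Case $xz^2$ or $xz^3$.} Then $\mc A$ contains $(2,2h,0,0,1-h)$, so $y$ does not meet $x$. With $j=2$ or $3$, the line $\mc A$ has direction $(-j,\,j-2,\,1,\,\frac j2,\,1-\frac j2)$. A vertex containing $yz$ has no $x$ and at most one $\ep$, so its sum increases in this direction. Hence $y$ does not meet $z$ either, contradicting \eqref{meets}.

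\emph{Case $z^3$, $z^4$, $z^5$, $xyz$ or $z\de\ep$.} Then $z$ is a constant at most $\frac23$, and $\mc A$ has direction $(-2,2,0,1,-1)$. Thus a vertex with more $x$ than $y$ contains $x\de^2$, and one with more $y$ than $x$ contains $y\ep^2$. Every other vertex is balanced and has as many $x$ as $y$. By \eqref{meets}, one of these contains $xyz$. Since $x+y=2+2h-2z$, adding $z$, $xy$ or $\de\ep$ to $xyz$ gives more than $2$. So $\al\be\ga$ is a vertex and $z=2h$.

Up to the exchange, Lemma~\ref{nopent} leaves only $(x,y)=(\al,\be)$. Then by \eqref{aad} some vertex contains $y^2$, and hence $x^2y^2$. But $2(x+y)=4-4h>2$.
\end{proof}

\begin{proposition}\label{none}
There is no vertex $x\de^2$, and by the exchange no vertex $x\ep^2$.
\end{proposition}

\begin{proof}
Suppose $x\de^2$ is a vertex. By Proposition~\ref{both} no degree $3$ vertex contains $\ep^2$. Also $x\de\ep$ is not a vertex, because $\de\ne\ep$.

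\emph{Case 1: $y\de\ep$ is a vertex.} Then $x+z=1+h$, and $x$ is not constant by Lemma~\ref{const}. So no vertex consists of $x$ and $z$ alone. Lemma~\ref{counting}(1) with $J=\{y,\de\}$ gives a vertex $x^2y$, $yz^2$, $z\de\ep$ or $xyz$.

For the first three, $\mc A$ has a nonnegative point with $y=0$ and respectively $x=1$, $h$, $1+h$. There $\de<1$ and $\ep=2-\de>1$. This contradicts the existence of a vertex containing $\ep^2$.

For $xyz$, the line $\mc A$ has direction $(-2,0,2,1,-1)$. Some vertex has more $\ep$ than $\de$, and by this direction it contains $z\ep^2$. At the point $(1+h,\,1-h,\,0,\,\frac{1-h}2,\,\frac{1+3h}2)$ of $\mc A$, the remainder $1-3h$ after $\ep^2$ leaves room only for copies of $z$. So $h=\frac13$. Then $z+2\ep=1+3h=2$ on $\mc A$, and the vertex is $z\ep^2$, a contradiction.

\emph{Case 2: no degree $3$ vertex contains $\ep$.} By Lemma~\ref{counting}(2), $\ep^4$ or $\de\ep^3$ is a vertex. So $\ep=\frac12$ or $\ep=\frac13(2-\de)$ on $\mc A$, and $y+z=1+h+\de-\ep$.

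Take a degree $3$ vertex without $x$. Either it consists of $y,z$, or it is, say, $y\de^2$. In the latter event $x=y$ on $\mc A$, and $z\de^2$ is not a vertex because $\be\ne\ga$. Then $J=\{x,y,\de\}$ gives a degree $3$ vertex consisting of $x,y,z$. So in both events, after renaming $y$ and $z$, we have $2y+z=2$ or $3y=2$ on $\mc A$. Thus $\de$ parametrizes $\mc A$. Let $V\ne x\de^2$ be a vertex containing $x$.

If $2y+z=2$, take the point with $\ep-\de=h$. There $z=0$, $y=1$, $0<\de<\frac12$ and $\de<\ep$. The remainder $2\de$ of $V$ cannot be filled.

If $3y=2$, take $\de=\frac14$. There $x=\frac32$, $\ep\ge\frac12$ and $z>0$, so $V=xz^j$ with $j\ge2$. Then $jz=2\de$ on $\mc A$, while $z=\frac13+h+\de-\ep$. This forces $j=2$, $\ep=\frac12$ and $z=\de$. A vertex containing $z$ or $\de$ must now contain $x$, so the vertices are $x\de^2$, $xz^2$, $y^3$, $\ep^4$. By AAD at $\ep^4$, every $\ga^\ep$ faces another $\ga^\ep$. So $\ga$ occurs an even number of times at each vertex, and $\ga=z$. But then \eqref{aad} makes $y$ meet $x$ or $z$, a contradiction.
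\end{proof}

\begin{proposition}\label{balanced}
In a non-symmetric $a^4b$-tiling with general angles, every vertex is balanced.
\end{proposition}

\begin{proof}
Lemma~\ref{counting}(1) with $J=\{\al,\be,\ga\}$ gives an $a^2b$-vertex, which is $x\de\ep$ by Proposition~\ref{none}. Since $\be\ne\ga$, we may assume that $z\de\ep$ is not a vertex. If $y\de\ep$ is not a vertex either, take a degree $3$ vertex without $x$. If it is, then $x=y$ on $\mc A$, and we take the vertex given by Lemma~\ref{counting}(2) for $z$. Either way we obtain an equation $iy+jz=2$ on $\mc A$ with $i+j\ge3$. Since $y+z=1+h>1$, we have $i\ne j$. So $y$ is constant, and Lemma~\ref{const} applies.
\end{proof}

\section{Balanced tilings with a unique $a^2b$-vertex type}\label{unique}

From now on all vertices are balanced, and the angles need not be general. We label so that $\be>\ga$. Write $\si$ for a pair $\de\ep$ and for its value $\de+\ep$. Each vertex is then a word in $\al,\be,\si,\ga$, and each letter occurs $f$ times in total. On $a$-edges we write $\si^\be,\si^\ga,\be^\si,\ga^\si$ for $\de^\be,\ep^\ga,\be^\de,\ga^\ep$. Thus the four letters form a cycle $\al,\be,\si,\ga$, and each has one flag pointing to each neighbor. As before, some $x\si$ is a vertex.

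\begin{proposition}\label{one}
If $x\si$ is the only type of $a^2b$-vertex, then $x=\al$, every $\al$ and every $\si$ lies at a vertex $\al\si$, and $\be^2\ga$ or $\be^3$ is a vertex.
\end{proposition}

\begin{proof}
Let $(G,g)=(x,\si)$ if $x\ge1$, and $(G,g)=(\si,x)$ otherwise. Let $L\ge S$ be the other two letters, so $L+S=1+h$. None of $G^2$, $GL$, $GS$, $Lg$ is a vertex. Hence a vertex containing $G$ is $Gg$, or $GS^j$ with $j\ge2$. By AAD,
\begin{equation}\label{rule}
\text{a flag pointing to $G$ never faces a flag pointing to $G$ or $L$.}
\end{equation}
Call a letter $g$ \emph{free} if it is not at a vertex $Gg$. There are as many free $g$ as vertices $GS^j$, and if there are any, then $g\ge2S$. So a vertex containing $L^2$ contains no $g$, and is $L^2S$ or $L^3$. Put $d=\#L^2S+2\,\#L^3$. Exactly $f$ vertices contain $G$, and $f-d$ others contain $L$. Therefore
\begin{equation}\label{d}
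d\ge2f-v=\tfrac f2-2>0 .
\end{equation}
There are three possible cyclic orders of the letters.

\emph{Case $G,g,L,S$.} By \eqref{rule}, the flags $g^G$ and $S^G$ face only flags of $G$ or $L$. At $GS^j$ this forces $j=2$, with both flags of $G$ facing $S^G$. So no flag of $G$ faces $S^L$, and by AAD no flag pointing to $G$ faces $L^S$. At a vertex without $G$, all flags $g^G,S^G$ therefore face flags $L^g$, and $\#g+\#S\le\#L$. A free $g$ would lie at a vertex $Lg$, so there is none. Then $\#S\le\#L$ at every vertex. The totals are equal, so equality always holds. This is impossible at $L^2S$ and $L^3$.

\emph{Case $G,g,S,L$.} We may assume $L>S$, since otherwise renaming gives the first case. By \eqref{rule}, $L^G$ faces neither $L^G$ nor $S^L$. So the edge end $L^G|L^S$ occurs at least once at $L^2S$ and three times at $L^3$. The opposite ends $G^L|S^L$ lie at distinct vertices $GS^j$. Counting the letters $S$ gives
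\[
f\ge\#L^2S+2(\#L^2S+3\,\#L^3)=3d\ge\tfrac32f-6 .
\]
So $f=12$. Then $L^2S$ or $L^3$ forces $L=S=\frac23$, a contradiction.

\emph{Case $G,L,g,S$.} This is the case $x=\al$. At each $GS^j$ the flag $G^L$ must face $S^g$, and the opposite end is $L^G|g^S$ with a free $g$. The numbers agree, so the flag $g^S$ of \emph{every} free $g$ faces $L^G$. A vertex with a free $g$ has only one $L$, hence only one $g$, and is $LgS^n$ with $n\ge1$. Its flag $g^L$ faces a flag of $S$, which is $S^g$ by \eqref{rule}. The opposite end is $L^g|g^S$, again with a free $g$, a contradiction. So no $g$ is free, and \eqref{d} completes the proof.
\end{proof}

Since $\be\si$ and $\ga\si$ are not both vertices, $\al\si$ is a vertex in every balanced tiling. In particular $\be+\ga=1+h$.

\section{Pentagons with $\al+\de+\ep=2\pi$}\label{geom}

Fix $0<\ga<\be<\pi$ with $\be+\ga>\pi$. Define acute angles $c,\al_1,\al_2$ by
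\begin{gather*}
\cos c=\cot\tfrac\be2\cot\tfrac\ga2,\qquad \cos\tfrac{\al_1}2=\cos\tfrac c2\sin\tfrac\be2,\\
\cos^2\al_2=(1+\cos\al_2)(\cos c-\cos\al_2)\tan^2\tfrac\ga2 .
\end{gather*}

\begin{proposition}\label{family}
A simple pentagon as in Figure~\ref{fig:tile} (allowing $a=b$), with these $\be,\ga$ and with $\al+\de+\ep=2\pi$, exists if and only if $\max(\al_1,\al_2)<\al<\frac{3\pi}2$. It is determined by $\al$. It has $\de<\pi$ and, with $|\phi|<\frac\pi2$ defined by $\cos\frac\al2=\cos\frac c2\sin\phi$,
\begin{gather*}
\cos a=\sqrt{\frac{\cos c-\cos\al}{1-\cos\al}},\qquad
\cot\de=\frac{\cot\frac\ga2+\cos\al\cot\frac\be2-\sin\al\cos a}{(1-\cos\al)\cos a-\sin\al\cot\frac\be2},\\
\cos b=1-2\sin^2a\,\bigl(\sin^2(\tfrac\be2-\phi)+\sin^2(\tfrac\ga2-\phi)\bigr).
\end{gather*}
\end{proposition}

\begin{proof}
\emph{The construction.} Let $M$ be the midpoint of the $b$-edge. Let $\rho_B,\rho_M,\rho_C$ be the rotations about $B,M,C$ by $\be,\pi,\ga$ that take $A$ to $D$, $D$ to $E$, and $E$ to $A$. Their product is the rotation about $A$ by $\al+\de+\ep$, so $\rho_B\rho_C=\rho_M$. Write $\rho_B$ and $\rho_C$ as products of two reflections, one of them in $BC$. We see that $B$, $C$ and one of $\pm M$ form a triangle $\Delta$ with angles $\frac\be2,\frac\ga2,\frac\pi2$ and hypotenuse $c$. Moreover, \emph{$A,D,E$ are the mirror images of one point $A^*$ in the sides $BC,BM,CM$}.

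If $M$ is the vertex of $\Delta$, the closed path $ABDMEC$ splits into three kites at $A^*$, and its signed area is $2\,\mathrm{area}\,\Delta=\be+\ga-\pi$ modulo $4\pi$. If $-M$ is the vertex, the signed area differs from this by $2\pi$. The pentagon has area $\be+\ga-\pi$, so $M$ is the vertex.

The point $A^*$ lies on the perpendicular bisector of $BC$. So the pentagon is determined by the signed angle $\phi$ from $BC$ to $BA^*$, taken positive toward $M$. We have
\[
\tan a\cos\phi=\tan\tfrac c2,\qquad\cos\tfrac\al2=\cos\tfrac c2\sin\phi .
\]
The angles $\al,\de,\ep$ are those subtended at $A^*$ by the sides of $\Delta$. They are less than $\pi$ exactly when $\sin\phi$, $\sin(\frac\be2-\phi)$, $\sin(\frac\ga2-\phi)$ respectively are positive.

Take coordinates with $M=(0,0,1)$, $B$ in the direction of the first axis, and $C$ in that of the second. Put $X_\pm=\sin a\sin(\frac\ga2\pm\phi)$ and $Y_\pm=\sin a\sin(\frac\be2\pm\phi)$. Then
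\[
A^*=(X_-,Y_-,Z),\quad D=(X_-,-Y_-,Z),\quad E=(-X_-,Y_-,Z),
\]
and $A=(X_+,Y_+,*)$. So $A$ is on the inner side of $DE$ exactly when
\[
X_+Y_-+X_-Y_+=2\sin^2a\,(\sin\tfrac\be2\sin\tfrac\ga2\cos^2\phi-\cos\tfrac\be2\cos\tfrac\ga2\sin^2\phi)>0 .
\]
This means $|\tan\phi|<\tan\phi_0$, where $\tan^2\phi_0=\tan\frac\be2\tan\frac\ga2$ and $\frac\ga2<\phi_0<\frac\be2$. Equivalently, $\frac\pi2<\al<\frac{3\pi}2$.

\emph{Necessity.} At most one of $\al,\de,\ep$ is at least $\pi$, which forces $\frac\be2-\pi<\phi<\frac\be2$. For $\phi\le0$, Lemma~\ref{reflex} at $A$ gives $\phi>-\phi_0$. On $(-\phi_0,\frac\be2)$ we have $a<\frac\pi2$, and $\al$ decreases from $\frac{3\pi}2$ to $\al_1$. For $\phi>\frac\ga2$, Lemma~\ref{reflex} at $E$ says that $\al$ exceeds the base angle of the triangle $ACE$, that is, $\cot\al<\cos a\tan\frac\ga2$. This is equivalent to $\al>\al_2$, which is automatic for $\phi\le\frac\ga2$.

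\emph{Sufficiency.} For $-\phi_0<\phi\le\frac\ga2$, the triangles $ABD$, $ADM$, $AME$, $AEC$ are positively oriented. By continuity from $\phi=0$, their angles at $A$ add up to $\al<2\pi$. So they lie in disjoint sectors and form a simple pentagon. For $\frac\ga2<\phi<\frac\be2$ and $\al>\al_2$, the same argument applies to $ECA$, $EAB$, $EBD$, whose angles at $E$ add up to $\ep$. Here $b<\pi$, because $A^*\cdot B=\cos a>0$ and $X_-<0$ give $Z>0$. The relation $\rho_B\rho_C=\rho_M$ and continuity give $\al+\de+\ep=2\pi$ throughout.

The formula for $a$ is the cosine law in $ABC$, and the one for $b$ is $D\cdot E$. The formula for $\de$ is the cotangent rule
\[
\sin a\cot|BM|=\cos a\cos(\tfrac\be2-\phi)+\sin(\tfrac\be2-\phi)\cot\de
\]
in $A^*BM$, after substituting $\tan|BM|=\tan c\cos\frac\be2$ and $\tan\phi=\cot\frac\al2/\cos a$.
\end{proof}

\begin{lemma}\label{special}
Let $\be=\pi-\frac\pi m$ and $\ga=\frac{2\pi}m$ with $m\ge4$. The family has a member with $\al=\ga$ only for $m=4$, and this is the pentagon listed in Theorem~\ref{main}. For odd $m$ it has a member with $\al=\be$. Both have $a\ne b$ and $\de\notin\mathbb Q\pi$.
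\end{lemma}

\begin{proof}
Put $q=\cos\frac\pi m$. Then $\cos c=\frac q{1+q}$, and $\cos\al_2$ is the positive root of $p^2+(1-q)p-q(1-q)$. At $p=\cos\ga=2q^2-1$ this polynomial equals $q^2(4q^2-2q-1)$, which is nonnegative for $m\ge5$. So $\ga\le\al_2$ for $m\ge5$. On the other hand, $\frac\pi2$ and $\be$ always lie in the range of $\al$. For $m=4$ and $\al=\frac\pi2$, the formulas give the listed data.

In both pentagons $\cot\de$ is a fractional linear function of $\cos a$ with coefficients in a real cyclotomic field, and this function is not constant since $\be\ne\ga$. So $\de\in\mathbb Q\pi$ would make $\cos a$ totally real. But $\cos^2a$ is $\sqrt2-1$ or $q(2+q)/(1+q)^2$, and each has a negative conjugate (replace $q$ by $-\cos\frac{2\pi}m$). Finally, if $\al=\be$ and $a=b$, then Lemma~\ref{sym} with apex $E$ would give $\de=\ga\in\mathbb Q\pi$.
\end{proof}

\section{Balanced tilings with the vertex $\al\de\ep$}\label{ade}

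There are three possibilities:
\begin{itemize}
\item[(i)] $\al\si$ is the only $a^2b$-vertex;
\item[(ii)] $\be\si$ is also a vertex, and we write $\la$ for either of $\al,\be$, whose values are equal;
\item[(iii)] $\ga\si$ is also a vertex, and we write $\mu$ for either of $\al,\ga$, whose values are equal.
\end{itemize}
In (ii) and (iii) the two equal angles are less than $1$, since otherwise $v\ge2f$. So $\si>1$. In (ii) some vertex contains $\la^2$, as $v<2f$, and it is $\la^2\ga$ or $\la^3$. In (iii) the $f$ corners $\be$ lie at the $\frac f2+2$ vertices without $\si$, so $\be^2\mu$ or $\be^3$ is a vertex. Together with Proposition~\ref{one}, this shows that in all cases
\[
(\be,\ga)=(\tfrac23,\,\tfrac13+h)\quad\text{or}\quad(1-h,\,2h),\qquad h<\tfrac13,
\]
and that no vertex contains $\si^2$. Hence the tiles pair up along $b$-edges into the \emph{octagons} of Figure~\ref{fig:tile}. We call the corners $\ga$ of an octagon its \emph{tips}.

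A \emph{link} is a path of two edges through a vertex $\al\si$, with ends $\be^\si|\be^\al$ and $\ga^\si|\ga^\al$. By AAD, every edge end of either kind belongs to a link.

\begin{proposition}\label{platonic}
If $\be=\frac23$, the tiling is the pentagonal subdivision of the octahedron or of the icosahedron.
\end{proposition}

\begin{proof}
We have $\frac13<\ga<\frac23$, so in all three cases the vertices containing $\si$ are $a^2b$-vertices. In terms of angle values, the others are $\be^3$, $\ga^4$ ($f=24$), $\ga^5$ ($f=60$) and $\be\ga^3$ ($f=36$).

Let $f\ne36$. By AAD, $\be\si$ would make $\ga$ meet $\al$ or $\si$, and $\ga\si$ would make $\be$ meet $\al$ or $\si$. Neither is possible, so we are in case (i). Since $\be$ does not meet $\ga$, each $\al\si$ is the middle of a link. So the edges $\be\de$, $\ga\ep$, $\de\ep$ of each tile are glued to the edges $\be\al$, $\ga\al$, $\ep\de$ of its neighbors. The tiling is therefore the orbit of one tile under the rotations $\rho_B,\rho_C$, which is the pentagonal subdivision.

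Let $f=36$. The $20$ vertices without $\si$ have $72$ corners, so $8$ have degree $3$ and $12$ have degree $4$. In (i) and (iii), $\be^\si$ cannot face $\be^\si$, so three links start at each $\be^3$. In (ii), $\ga^\si$ faces no flag pointing to $\ga$ or $\si$. Both $\al$ and $\be$ have such a flag, so two links start at each $\la\ga^3$. Either way there are $24$ links, which is all that the other ends can accommodate. So each of the $8$ vertices is $\be^3$ with three links. Each of the $12$ vertices has a \emph{middle} tip with two links and two \emph{outer} tips with one link each.

Consider an octagon with one corner $\be$ at a vertex $\be^3$. If its other $\be$ is also at a $\be^3$, its boundary consists of four links and both its tips are middle. Otherwise both are outer. Two octagons sharing a link are of different kinds. So the kinds alternate around a vertex $\be^3$, which is impossible.
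\end{proof}

From now on $\be=1-h$ and $\ga=2h$. If all vertices were $a^2b$-vertices or had the angle values of $\be^2\ga$, the corners could not occur equally often. Any other vertex forces $m=1/h=f/4$ to be an integer, and $m\ge4$.

\begin{proposition}\label{sixteen}
In case \emph{(iii)}, the tiling is $T(8\al\de\ep,8\al\be^2,8\ga\de\ep,2\ga^4)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{special}, $m=4$. So there are $16$ vertices $\mu\si$, $8$ vertices $\be^2\mu$ and $2$ vertices $\mu^4$. The flag $\be^\si$ faces no flag pointing to $\si$ or $\be$. Both $\al$ and $\ga$ have such a flag, so a link starts at each $\be^2\mu$. Hence both $\mu^4$ are $\ga^4$ with four links.

The four octagons around one $\ga^4$ form a cap whose boundary reads $(\be^2,\si,\ga,\al)$ four times. Each notch $\be^2$ is filled by $\ga$ or $\al$. Either choice determines the octagon, since $\be^\si$ must face $\ga^\al$ or $\al^\ga$. If a notch holds $\ga$, that octagon has $\si,\be$ against the next corners $\al,\ga$ of the cap. The remaining $\be$ there belongs to an octagon with $\al$ against $\si$, and $\ga$ in the next notch. So all notches hold $\ga$, and $\ga\si$ does not occur. Hence all notches hold $\al$. The four octagons then form a second cap, with $(\al,\ga,\si,\be^2)$ against $(\be^2,\si,\ga,\al)$. This is the stated tiling.
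\end{proof}

\section{Earth map tilings and their modifications}\label{earth}

It remains to treat (i) and (ii) with $\be=1-h$. In case (i), $\al$ and $\si$ occur only in $\al\si$, so we may give them the values $\be$ and $2-\be$ without disturbing any vertex. The argument below uses only angle sums, and thus covers both cases. We have $\al=\be=\la$, $\si=\la+\ga$ and $\si+\la=2$. The vertices are $\la\si$, $\la^2\ga$ and the \emph{poles}
\[
\ga^m,\qquad\la\ga^{k+1},\qquad\si\ga^k,
\]
where the last two require $m=2k+1$, $k\ge2$. We saw that at least one pole exists. An angle smaller than $\la$ can be filled only by tips.

\subsection*{Meridians and lunes}

We encode the angle $\la$ by $0$ and the angle $\si$ by $1$. A \emph{meridian} is a path $p_0\cdots p_6$ of $a$-edges, drawn from north to south, whose eastern angles at $p_1,\dots,p_5$ form a five-letter subword of $\cdots00110011\cdots$. This word is its \emph{code}. The notion does not depend on the choice of side or direction. A meridian is determined by its first edge and its code.

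A \emph{side} of an octagon is a path of four edges between its tips, with corners $\si,\be,\al$. If an octagon lies east of a meridian with one side on it, a \emph{move} replaces this side by the other one. We write $\mN$, $\mX$, $\mS$ for a move whose side is centered at $p_2$, $p_3$, $p_4$. A move turns $100$ into $110$, or $001$ into $011$, and lowers the angle at each tip by $\ga$. So the moves between meridians are
\begin{equation}\label{moves}
\begin{array}{ccc}
10011&\overset{\mN}{\underset{\mS}{\rightleftarrows}}&11001\\[4pt]
{\scriptstyle\mX}\downarrow&&\downarrow{\scriptstyle\mX}\\[2pt]
00110&\overset{\mN}{\underset{\mS}{\rightleftarrows}}&01100
\end{array}
\end{equation}
A \emph{lune} is the region swept out by a sequence of moves (Figure~\ref{fig:lune}). In its word, $\mN$ and $\mS$ alternate and $\mX$ occurs at most once. We number its boundary vertices modulo $12$, starting with $0$ at the north end and going down the western meridian.

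\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.55]
\foreach \s in {0,10}{
\begin{scope}[xshift=\s cm]
\draw (0,3)--(-2.2,2)--(-3,1)--(-3,0)--(-2.4,-1)--(-1.2,-2)--(0,-3)--(1.2,-2)--(2.4,-1)--(3,0)--(3,1)--(2.2,2)--cycle;
\foreach \x/\y/\n in {0/3/0,-2.2/2/1,-3/1/2,-3/0/3,-2.4/-1/4,-1.2/-2/5,0/-3/6,1.2/-2/7,2.4/-1/8,3/0/9,3/1/10,2.2/2/11}
{\fill (\x,\y) circle (0.09); \node at (1.17*\x,1.17*\y) {\scriptsize $\n$};}
\end{scope}}
\draw (0,3)--(0,1)--(-1.2,0)--(-2.4,-1) (0,1)--(1.2,0)--(2.4,-1);
\foreach \x/\y in {0/2,0/1,-1.2/0,1.2/0} \fill (\x,\y) circle (0.09);
\draw[line width=1.5] (-2.2,2)--(-1.2,0) (0,2)--(3,0) (-1.2,-2)--(1.2,0);
\node at (-0.9,1.6) {$\mN$}; \node at (1.7,1.6) {$\mN$}; \node at (-0.4,-0.4) {$\mS$};
\begin{scope}[xshift=10cm]
\draw (0,3)--(0,2)--(-2.4,-1) (0,2)--(0.8,1)--(1.8,0)--(2.4,-1) (0.8,1)--(0.2,0)--(-0.4,-1)--(-1.2,-2);
\foreach \x/\y in {0/2,-0.8/1,-1.6/0,0.8/1,1.8/0,0.2/0,-0.4/-1} \fill (\x,\y) circle (0.09);
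\draw[line width=1.5] (-2.2,2)--(-1.6,0) (-0.8,1)--(-0.4,-1) (0.2,0)--(1.2,-2) (1.8,0)--(2.2,2);
\node at (-1.2,1.7) {$\mN$}; \node at (1.2,1.7) {$\mN$}; \node at (-1.3,-0.8) {$\mX$}; \node at (1.3,-0.6) {$\mS$};
\end{scope}
\end{tikzpicture}
\caption{The lunes $\mN\mS\mN$ and $\mN\mX\mS\mN$ with western code $10011$. The thick edges join the corners $\si$.}
\label{fig:lune}
\end{figure}

\begin{lemma}[Sweeping Lemma]\label{sweep}
Let an octagon $O$ have a tip at $p_0$ immediately east of a meridian. Then the tiling contains, east of the meridian, a lune $\mN$, $\mS\mN$, $\mX\mN$, $\mS\mX\mN$ or $\mX\mS\mN$ whose last octagon is $O$. The same holds for a path of four or five edges whose code is an initial part of $11001$ or $01100$, after it is prolonged to a meridian.
\end{lemma}

\begin{proof}
The corner of $O$ at $p_1$ is $\si$ or $\al$. A corner $\si$ does not fit into an angle $0$, and a corner $\al$ or $\be$ in an angle $1$ leaves room for exactly one tip.

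\emph{Code $00110$.} Here $O$ has $\al$ at $p_1$ and is a move $\mN$.

\emph{Code $01100$.} Here $O$ has $\al$ at $p_1$ and $\be$ at $p_2$, leaving a tip at $p_2$. The octagon of this tip cannot have $\si$ against the $\si$ of $O$. So it has $\si$ at $p_3$ and is a move $\mS$, which leads to the first case.

\emph{Code $10011$.} If $O$ has $\si$ at $p_1$, it is a move $\mN$. Otherwise it leaves a tip at $p_1$, whose octagon has $\al$ at $p_2$ and is a move $\mX$. This leads to the first case.

\emph{Code $11001$.} If $O$ has $\si$ at $p_1$, its $\be$ leaves a tip at $p_2$. If $O$ has $\al$ at $p_1$, it leaves a tip at $p_1$. The octagon of that tip either has $\si$ at $p_2$ and is a move $\mX$, or has $\al$ at $p_2$ and leaves a tip there. An octagon with a tip at $p_2$ has $\al$ at $p_3$ and is a move $\mS$. Both moves lead to earlier cases.

For the codes $01100$ and $11001$, the last two letters were needed only to see that the octagons found continue along the path. A shorter path is simply prolonged along them.
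\end{proof}

The lemma has two consequences.
\begin{itemize}
\item[(L1)] \emph{The consecutive tips at a pole are the northern tips of a lune $\mN\cdots\mN$}, called the lune of the pole. Start from the eastern side of the first octagon, whose code is $110$ or $011$, and sweep repeatedly.
\item[(L2)] \emph{If two meridians start at one vertex and enclose only tips there, they bound a lune.} Sweep eastward from the first through all the tips, and westward from the second through the last tip. The two sweeps agree on the last octagon, and hence on the meridians on both sides of it.
\end{itemize}

\subsection*{The tilings}

Closing up the lune $(\mN\mS)^m$ gives the earth map tiling. For $m=2k+1$, consider the following lunes with western code $10011$:
\[
\mc H=(\mN\mS)^k\mN,\qquad\mc K=(\mN\mS)^k,
\]
and $\mc H_i$, $\mc K_i$, obtained from them by inserting $\mX$ after the $i$-th letter. Their boundary corners are as follows.
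\begin{center}
\small
\begin{tabular}{c|cccccccccccc}
&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
$\mc H$&$\ga^{k+1}$&$\si$&$\be$&$\al$&$\be\ga$&$\si$&$\ga^k$&$\al$&$\be\ga$&$\si$&$\be$&$\al$\\
$\mc K$&$\ga^k$&$\si$&$\be$&$\al$&$\be\ga$&$\si$&$\ga^k$&$\al$&$\be$&$\si$&$\be\ga$&$\al$\\
$\mc H_i$&$\ga^{k+1}$&$\si$&$\be$&$\al$&$\be\ga$&$\si$&$\ga^k$&$\si$&$\be\ga$&$\al$&$\be$&$\si$\\
$\mc K_i$&$\ga^k$&$\si$&$\be$&$\al$&$\be\ga$&$\si$&$\ga^k$&$\si$&$\be$&$\al$&$\be\ga$&$\si$
\end{tabular}
\end{center}
We need only lunes in which $\mX$ is neither the first nor the last letter. The interior vertices are $\al\si$ and $\be^2\ga$, except that $\mX$ creates four $\be\si$, two $\al\be\ga$ and two $\al^2\ga$. If $\mX$ is the second or the second last letter, we call $i$ \emph{extreme}. Then one $\al\be\ga$ and one $\al^2\ga$ are missing from the interior, and the entries $\be\ga,\si$ next to $\mX$ both become $\al\ga$. These entries are at $4,5$ for $i=1$, at $8,7$ for $\mc H_{2k}$, and at $10,11$ for $\mc K_{2k-1}$.

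The table shows that the following gluings have full angles everywhere. In each, vertex $u$ of the first lune is glued to the indicated vertex of the second.
\begin{itemize}
\item $P_n$: two copies of $\mc H$, with $u\mapsto u-n$ for $n=2,6,10$, and $u\mapsto n-u$ for $n=3,7,11$. These are all the ways to glue two copies of $\mc H$.
\item $Q_i$: $\mc H_i$ and $\mc K$, with $u\mapsto7-u$, for $1\le i\le2k$.
\item $R_{ij}$: $\mc K_i$ and $\mc K_j$, with $u\mapsto1-u$, for $1\le i,j\le2k-1$.
\end{itemize}
Here $P_6$ is the earth map tiling, and $P_2\cong P_{10}$ is the standard flip modification. A \emph{UFO} is a pair of octagons sharing three edges, with corners $\ga,\si,\be,\al$ against $\al,\be,\si,\ga$. Its boundary angles $(\si,\ga,\si,\la,\la)^2$ are mirror symmetric, so it can be flipped. In $P_3$ the first octagons of the two lunes form a UFO. Let $F$ be the tiling obtained by flipping it.

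\begin{proposition}\label{count}
The tilings $P_3,P_7,P_{11}$, $F$, $Q_i$, $R_{ij}$ have the vertices in Table~\ref{tab:avc}, and the numbers of different ones are as listed there.
\end{proposition}

\begin{proof}
The vertices are read off from the boundary table; the numbers of $\al\si$ and $\be^2\ga$ follow by counting the corners $\si$ and $\be$. The tilings $P_3,P_7,P_{11}$ have AVC 1. On each side of the UFO, the flip changes $\al\ga^{k+1},\al\si,\be^2\ga,\al\si$ into $\si\ga^k,\be\si,\al\be\ga,\al^2\ga$, so $F$ has AVC 2. The tilings $Q_{2k}$ and $Q_1$ have AVC 3 and 4, and the other $Q_i$ have AVC 5. Finally, $R_{ij}$ has AVC 6, 7 or 8 according as two, one or none of $i,j$ are extreme.

In $P_3,P_7,P_{11}$, each of the two poles $\al\ga^{k+1}$ has lune $\mc H$, and the other such pole is its boundary vertex $n$. So these three tilings differ. In $Q_i$ with $i<2k$, the unique pole $\al\ga^{k+1}$ has lune $\mc H_i$, whose western side is distinguished by the pole at vertex $1$. So the $Q_i$ differ.

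In $R_{ij}$ the poles are the vertices $0,6,1,7$. The lunes of $0$ and $6$ together make up $\mc K_i$, and those of $1$ and $7$ make up $\mc K_j$. So an isometry between two such tilings respects the halves, and acts on their boundary as $u\mapsto u$, $1-u$, $u+6$ or $7-u$. These maps send $(i,j)$ to
\[
(i,j),\qquad(j,i),\qquad(2k-i,2k-j),\qquad(2k-j,2k-i),
\]
and all of them are realized, because $\mc K_i$ read from the south is $\mc K_{2k-i}$. If $i$ and $j$ range over $n$ values symmetric about $k$, with $n$ odd, Burnside's lemma gives $\frac14(n^2+2n+1)$ orbits. So there are $k^2$ tilings in all, and $(k-1)^2$ with no extreme index. Two extreme indices give $2$ tilings. This leaves $2k-3$ with exactly one.
\end{proof}

\begin{proposition}\label{all}
Every tiling considered in this section is the earth map tiling or one of $P_n$, $Q_i$, $R_{ij}$, $F$.
\end{proposition}

\begin{proof}
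\emph{Case 1: $\ga^m$ is a vertex.} Sweeping around it returns to the same meridian. By \eqref{moves} there is no $\mX$, and we get the earth map tiling.

\emph{Case 2: $\la\ga^{k+1}$ is a vertex.} By (L1), up to reflection its lune is $\mc H$, or $\mc H_i$ with $1\le i\le2k$.

For $\mc H$, the exterior angles read $(0011)^3$. We claim that one of them is filled by tips. Otherwise each pair $00$ is filled by the corners $\be,\al$ of an octagon with a whole side on the boundary. These three sides make up the entire boundary. Where two of them meet, two tips leave an angle $(k-1)\ga$, which only tips can fill. This proves the claim. By (L2) the exterior is a lune, with $k+1$ tips at one end and $k$ at the other. It has $2k+1$ octagons, so it is $\mc H$, and the tiling is some $P_n$.

For $\mc H_i$, the exterior angles at $11,0,1$ are all $0$, and the middle one is a single corner $\la$. No octagon has three consecutive corners $\la$. So after a reflection, which turns $\mc H_i$ into $\mc H_{2k+1-i}$, the exterior angle at $1$ is filled by tips. The two boundary paths from $1$ to $7$ are meridians. By (L2) the exterior is a lune with $k$ tips at each end. It has $2k$ octagons, so it is $\mc K$, and the tiling is $Q_i$.

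In the remaining cases all poles are $\si\ga^k$.

\emph{Case 3: some pole has an edge end $\si^\ga|\ga^\si$.} Let this pole be $0$, and let the western meridian $0,1,\dots,6$ of its lune start with this edge. The other end of the edge is also $\si^\ga|\ga^\si$. So $1$ is a pole too, and its lune has a meridian with inner code $10011$, whose vertices we name $1,0,11,10,9,8,7$. On the side away from this second lune, the path $0,11,10,9,8,7$ has code $1100$. Prolong it by Lemma~\ref{sweep}. By (L2), it bounds together with $0,1,\dots,6$ a lune with $k$ northern tips, running from code $10011$ to code $00110$. By \eqref{moves} this lune is some $\mc K_i$.

The exterior of $\mc K_i$ has only tips at $1$, and (L2) shows in the same way that it is some $\mc K_j$. An index $0$ or $2k$ would create a vertex $\al\ga^{k+1}$. So the tiling is $R_{ij}$.

\emph{Case 4: at every pole $\si^\ga$ faces $\ga^\al$.} A lune $\mN\cdots\mN$ containing $\mX$ has $\si$ at both $1$ and $11$. So every pole has the lune $(\mN\mS)^{k-1}\mN$. Fix a pole $0$. Its lune has the boundary of $\mc H$, except for one tip fewer at each end. The octagon $O$ with $\si$ at $0$ has a tip at $11$, and corners $\be,\al$ at $1,2$.

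The exterior angles at $8$ and $9$ are $0$. The one at $8$ is a single corner, since $\be\ga^{k+1}$ is not a vertex. If the one at $9$ is also a single corner, we obtain a move $\mX$ or $\mS$ on the east. The move $\mX$ would make $11$ a vertex $\al\ga^{k+1}$. So \emph{either $9$ is a pole, or there is a move $\mS$ on the east}. In the second event $6$ is a pole, and the same alternative applies to it, again on the east. Its second option would put another tip at $0$, which is impossible. So after changing the pole if necessary, $9$ is a pole.

At $9$ the flag $\si^\ga$ faces $\ga^\al$, so $\si^\be$ faces $\ga^\si$. Hence an end octagon $O'$ of the lune of $9$ has $\si$ at $10$, $\be$ at $11$, then $\al$ at a vertex $q$ and a tip at a vertex $r$. The octagon $O$ also has $\al$ at $q$. This leaves at $q$ a tip of an octagon $O''$. The lune of $9$ has $\be\ga$ at $r$, so $O''$ has $\al$ there. Therefore $O$ and $O''$ form a UFO.

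At $2$, the corners $\be$ and $\al$ leave a tip. Its octagon must have $\al$ at the far tip of $O$, where $O''$ has $\al$. So it is a move $\mS$ on the west of the lune of $0$. Now follow the path $9,8,7,6$, then two edges of this last octagon and one edge of $O''$. Its outer code is $01100$. By (L2), the rest of the sphere is the lune between this meridian and the one through $9,10,11,q,r$. It has $k$ tips at $9$, and by \eqref{moves} it has no $\mX$. So at most one tiling falls under Case 4. By its vertices, $F$ falls under none of the other cases, so this tiling is $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions \ref{balanced} and \ref{one}, the tiling is balanced and has the vertex $\al\de\ep$. Propositions \ref{platonic}, \ref{sixteen} and \ref{all} list the possible tilings, and Proposition~\ref{count} counts them. The tilings of Table~\ref{tab:avc} contain $\be\de\ep$, so they require $\al=\be$. In the pentagonal subdivisions, the earth map tiling and $P_2$, every $\al,\de,\ep$ lies at a vertex $\al\de\ep$. By the gluing principle of Section~\ref{basic}, these tilings exist for every pentagon in Proposition~\ref{family}. The remaining tilings exist for the two pentagons of Lemma~\ref{special}.
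\end{proof}

\end{document}
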